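\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
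\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\title[A short proof of the $L^2$-property]{A short proof of the $L^2$-property for parabolic $\PGL_2$-bundles on $\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazhdan and Polishchuk proved that Schwartz half-densities on the stack of $\PGL_2$-bundles on $\P^1$ with $N\ge 3$ parabolic points, over a non-archimedean local field, are square integrable. We give a short proof that does not use Hecke operators. Minkowski's inequality reduces the theorem to $N=3$, where it follows from an estimate for binary quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_1,\ldots,p_N$ be distinct rational points of $\P^1$ over a non-archimedean local field $K$, and let
$$\BB_N=\Bun_{\PGL_2}(\P^1,p_1,\ldots,p_N)$$
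be the stack of $\PGL_2$-bundles with Borel reductions at these points. For $N\ge 3$, two spaces of half-densities on $\BB_N$ appear in the analytic Langlands correspondence of \cite{EFK1,EFK2}. One is the Schwartz space of the stack (see \cite{GK}, \cite{BK}). The other is the $L^2$-space of the variety $\BB_N^{vs}$ of very stable bundles. They are related by the maps
$$\pi_\kappa:\SS(\BB_N(K),|\om|^{\kappa})\to C^\infty(\BB_N^{vs}(K),|\om|^{\kappa}),$$
given by integration along the fibers of a presentation (see Sec.\ \ref{push-sec}). The purpose of this paper is to give an elementary proof of the following result of Kazhdan and Polishchuk \cite[Theorem A]{KP}.

\bigskip

\noindent
{\bf Theorem A}. {\it Let $N\ge 3$, $s\in\R$ and $\varphi\in \SS(\BB_N(K),|\om|^{1/2+is})$. Then the integrals defining $\pi_{1/2+is}(\varphi)$ converge absolutely almost everywhere, and the twisted density $\pi_{1/2+is}(\varphi)$ is square integrable over $\BB_N^{vs}(K)$.}

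\bigskip

The proof in \cite{KP} has two stages. The locus of trivial bundles is handled by a convergence criterion for linear quotient stacks, based on the Cartan decomposition. The result is then carried to the rest of $\BB_N$ by Hecke operators. This requires their boundedness on $L^2$, proved in \cite{EFK2}, and a comparison of their actions on the two spaces, which in turn uses the smoothness of $\pi_\kappa(\varphi)$.

We use none of these results. Instead, we forget all but three of the parabolic points. The stack $\BB_3$ has dimension zero, so the determinant of the differential of its tangent complex is a section $\sigma$ of $\om_{\BB_3}^{-1}$. By Minkowski's inequality, Theorem A follows from the local integrability of $|\sigma|^{-1/2}$. We prove slightly more.

\bigskip

\noindent
{\bf Theorem B}. {\it Let $Y\to \BB_3$ be a smooth morphism from a variety, and let $h$ be a local equation of $\sigma$ near a point $y\in Y(K)$. Then $|h|^{-a}$ is integrable near $y$ for some $a>1/2$.}

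\bigskip

The point is that $\sigma$ is a quadratic form in each parabolic line. Because of this, the conclusion of Theorem B is preserved when one of the lines is moved (Lemma \ref{quad-lem}). It is also preserved by the elementary modification at a parabolic point, which is an automorphism of $\BB_3$. These two operations take any bundle to one at which $\sigma\neq 0$.

Several ingredients have precedents. The plan of spreading a local finiteness property from the trivial bundle by modifications is that of \cite{KP}. Our reduction to $N=3$ is a variant of the result on smooth representable morphisms in \cite[Sec.\ 2.4]{KP}, which is not used there in the proof of Theorem A. Convergence on the open substack $[(\P^1)^3/\PGL_2]\sub\BB_3$ is noted in \cite[Sec.\ 2]{BK}. Integrating along one $\P^1$-fibration at a time is in the spirit of the Gindikin--Karpelevich method. Polishchuk \cite{P} has recently proved boundedness and compactness of Hecke operators for $\PGL_2$ in higher genus, and has announced the $L^2$-property in that setting. Our argument is limited to genus zero.

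The smoothness of $\pi_\kappa(\varphi)$ is a separate theorem (see \cite{BKP} and \cite[Theorem 3.1]{KP}), and our proof of Theorem A does not depend on it. For completeness we prove it for $\kappa=1/2+is$ in Appendix \ref{smooth-sec}.

\bigskip

\noindent
{\it Convention}. The characteristic of $K$ is arbitrary (it is assumed to be $\neq 2$ in \cite{KP}). We write $O\sub K$ for the ring of integers. Local integrability on a smooth variety refers to the measure defined by any local volume form.

\section{Integration over local fields}

\subsection{Push-forwards from charts}\label{push-sec}

Let $\XX$ be a smooth stack over $K$ with affine diagonal, which is an increasing union of open substacks of the form $[X/\GL_m]$, with $X$ a variety. The stacks $\BB_N$ are of this kind. A {\it chart} is a smooth morphism $\pi:X\to\XX$ from a variety. A chart {\it through} $\xi\in\XX(K)$ is a chart with a $K$-point mapping to $\xi$. Such charts exist by Hilbert's Theorem 90.

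For a chart $\pi$ and $\kappa\in\C$, let
$$\SS_\kappa(X):=\SS(X(K),|\pi^*\om_\XX|^{\kappa}\ot|\om_\pi|)$$
be the space of locally constant compactly supported sections. For real $\kappa$ the transition functions are positive, so the condition $\varphi\ge 0$ makes sense. For $\varphi\in\SS_{1/2+is}(X)$ we have $|\varphi|\in\SS_{1/2}(X)$. The space $\SS(\XX(K),|\om|^\kappa)$ is the inductive limit of the coinvariants $\SS_\kappa(X)_{\GL_m(K)}$ over the above open substacks. In particular, each of its elements is represented by a section $\varphi$ on some chart.

If an open substack $U\sub\XX$ is a variety, we set
$$\pi_*\varphi(u)=\int_{\pi^{-1}(u)(K)}\varphi\ \in\ |\om_U|^\kappa_u, \qquad u\in U(K),$$
whenever the integral converges absolutely. For $\varphi\ge 0$ we allow the value $+\infty$. If $\pi_*|\varphi|$ is locally integrable then, by Fubini's theorem, $\pi_*\varphi$ is also the push-forward of $\varphi$ in the sense of distributions. For $U=\BB_N^{vs}$ this push-forward is, by definition, $\pi_\kappa(\varphi)$.

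\begin{lemma}\label{chart-lem}
Let $(X,x)$ and $(X',x')$ be charts through the same point, with structure maps $\pi$ and $\pi'$, and let $\Omega'\sub X'(K)$ be a neighborhood of $x'$. Let $q,q'$ be the projections of $P=X\times_\XX X'$. Then $x$ has a neighborhood $\Omega$ such that every $\varphi\in\SS_\kappa(X)$ supported in $\Omega$ equals $q_*\psi$ for some $\psi\in\SS_\kappa(P)$ supported over $\Omega'$, with $\psi\ge 0$ if $\varphi\ge 0$. For $\varphi'=q'_*\psi$ the equality
$$\pi_*\varphi=\pi'_*\varphi'$$
holds everywhere if $\varphi\ge 0$, and in general wherever the push-forward of $|\psi|$ is finite.
\end{lemma}

\begin{proof}
There is a $K$-point of $P$ over $(x,x')$. By the implicit function theorem, it has a neighborhood $\Omega\times O^d\sub (q')^{-1}(\Omega')$ on which $q$ is the first projection. Take for $\psi$ the product of $\varphi$ and the Haar measure of mass $1$ on $O^d$. The last assertion follows from the theorems of Tonelli and Fubini.
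\end{proof}

\subsection{Families of binary quadratic forms}

Let $Z$ be a smooth variety over $K$, and let $z_0\in Z(K)$. The next fact is well known (see \cite{GH} for quantitative results in positive characteristic).

\begin{lemma}\label{small-lem}
If a regular function $\Delta$ on $Z$ is nonzero on a dense open subset, then $|\Delta|^{-\eta}$ is integrable near $z_0$ for all small $\eta>0$.
\end{lemma}

\begin{proof}
By the Weierstrass preparation theorem \cite[Ch.\ 2]{Igusa}, in suitable analytic coordinates $(u,w)$ centered at $z_0$, the function $\Delta$ is a unit times a monic polynomial $P_w(u)$ of some degree $d$. Here $u$ runs over a small ball $B\sub K$ around $0$. If $r\in\overline{K}$ is a root of $P_w$ and $r'$ is a point of $B$ closest to $r$, then $|u-r|\ge|u-r'|$ on $B$. So H\"older's inequality gives $\int_B|P_w(u)|^{-\eta}|du|\le\int_B|u|^{-d\eta}|du|$, which is finite for $d\eta<1$.
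\end{proof}

For a vector or a form, we denote by $\|\cdot\|$ the maximum of the absolute values of its coefficients. We represent points of $\P^1(K)$ by vectors $v\in K^2$ with $\|v\|=1$, and we use the $\GL_2(O)$-invariant measure on $\P^1(K)$.

\begin{lemma}\label{quad-lem}
Let $Q_z(v)$ be a binary quadratic form whose coefficients are regular functions of $z\in Z$. Suppose that for all $K$-points $z$ of a dense open subset of $Z$, the form $Q_z$ is a product of two linearly independent linear forms over $K$. If $|Q|^{-a}$ is integrable near one point of $\{z_0\}\times\P^1(K)$ for some $a>1/2$, then $|Q|^{-b}$ is integrable near every point of $\{z_0\}\times\P^1(K)$ for some $b>1/2$.
\end{lemma}

\begin{proof}
Since $|Q_z(v)|\le\|Q_z\|$, the function $\|Q_z\|^{-a}$ is integrable near $z_0$.

Let $\Delta(z)$ be the discriminant of $Q_z$. For $z$ in the given open subset, whose complement has measure zero, write $Q_z=c\,l_1l_2$ with $\|l_1\|=\|l_2\|=1$. Then $|c|=\|Q_z\|$ by Gauss's lemma, and
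$$\delta:=|\det(l_1,l_2)|=|\Delta(z)|^{1/2}/\|Q_z\|>0.$$
Let $m_1\le m_2$ be the numbers $|l_1(v)|$, $|l_2(v)|$ in increasing order. Cramer's rule gives $m_2\ge\delta$. Hence, for $0<\eps<1/4$,
$$(m_1m_2)^{1/2+\eps}\ge m_1^{1-\eps}m_2^{3\eps}\ge m_1^{1-\eps}\delta^{3\eps},$$
and so
$$|Q_z(v)|^{-1/2-\eps}\le \|Q_z\|^{-1/2+2\eps}\cdot|\Delta(z)|^{-3\eps/2}\cdot\bigl(|l_1(v)|^{\eps-1}+|l_2(v)|^{\eps-1}\bigr).$$
The integral of the third factor over $\P^1(K)$ is finite. It does not depend on $z$, since $\GL_2(O)$ is transitive on linear forms of norm $1$. Near $z_0$ the first factor lies in $L^{2a}$, and $2a>1$. By Lemma \ref{small-lem}, for small $\eps$ the second factor lies in the dual space $L^{2a/(2a-1)}$. By H\"older's inequality we can take $b=1/2+\eps$.
\end{proof}

\section{Quasiparabolic bundles on the projective line}

\subsection{Generic bundles with two and three parabolic points}

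The stack $\BB_N$ is smooth of dimension $N-3$. For $N\ge 1$, each of its $K$-points comes from a rank $2$ vector bundle $V$ with lines $\ell_i\sub V|_{p_i}$. Indeed, the obstruction lies in $\Br(\P^1_K)=\Br(K)$, and it vanishes at $p_1$ because of the Borel reduction.

Up to a twist, $V$ is one of the bundles $V_n=\OO(n)\oplus\OO$, $n\ge 0$. The corresponding stratum of $\BB_N$ is $[(\P^1)^N/G_n]$, where $G_n=\Aut(V_n)/\G_m$. We have $G_0=\PGL_2$ and $G_n=H^0(\OO(n))\rtimes\G_m$ for $n\ge 1$. Thus $\dim G_n=3$ for $n\le 1$ and $\dim G_n>3$ for $n\ge 2$. The two strata with $n\le 1$ are open, and their union is dense.

\begin{lemma}\label{generic-lem}
(i) For all $K$-points $(V,\ell_1,\ell_2)$ of a dense open substack of $\BB_2$, the automorphism group is $\G_m$, and it acts on $\P(V|_{p_3})$ with two fixed $K$-points and one free orbit.

\noindent
(ii) The locus in $\BB_3$ where the Lie algebra of the automorphism group vanishes is open and dense. It consists of two points $e_0$, $e_1$, each isomorphic to $\Spec(K)$.
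\end{lemma}

\begin{proof}
(i) For $V_0$ take $\ell_1\neq\ell_2$. For $V_1$ take $\ell_1,\ell_2$ not contained in $\OO(1)$, so that they lie in a unique subbundle $\OO\sub V_1$. In both cases we get a canonical decomposition of $V$ into two line bundles, and the automorphisms are exactly the rescalings of the summands.

\noindent
(ii) The free orbits from (i) give a free open orbit of $G_n$ on $(\P^1)^3$ for $n=0,1$. This defines $e_n$. All other orbits of all the groups $G_n$ have dimension less than $\dim G_n$.
\end{proof}

\subsection{The anticanonical section}\label{sigma-sec}

On a chart $\rho:Y\to\BB_3$, the tangent complex of $\BB_3$ is the map of vector bundles $T_\rho\to T_Y$. Their ranks are equal since $\dim\BB_3=0$, so the determinant of this map is a section of
$$\det T_Y\ot(\det T_\rho)^{-1}=\rho^*\om_{\BB_3}^{-1}.$$
These sections are compatible with changes of charts. They define a section $\sigma$ of $\om_{\BB_3}^{-1}$, preserved by all automorphisms of the stack. The kernel of $T_\rho\to T_Y$ at $y$ is the Lie algebra of $\Aut(\rho(y))$, so $\sigma$ is nonzero exactly at $e_0$ and $e_1$. For example, on the chart $(\P^1)^3$ of trivial bundles, $\sigma$ is a constant multiple of $(x_1-x_2)(x_2-x_3)(x_3-x_1)$.

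\begin{definition}
A point $\xi\in\BB_3(K)$ is {\it mild} if, on a chart $(Y,y)$ through $\xi$ with a local equation $h$ of $\sigma$, the function $|h|^{-a}$ is integrable near $y$ for some $a>1/2$.
\end{definition}

This does not depend on the chart, since both projections from the fiber product of two charts are, analytically locally, projections of a product. Theorem B says that all points are mild.

\begin{proof}[Proof of Theorem B]
{\bf Step 1}. {\it Mildness is preserved when one of the lines $\ell_i$ is changed.}
By symmetry we can assume that $i=3$. Choose a chart $(Z,z_0)$ of $\BB_2$ through $(V,\ell_1,\ell_2)$. Replacing $Z$ by the $\PGL_2$-torsor of trivializations at $p_3$ and shrinking it, we can assume that
$$Z\times_{\BB_2}\BB_3=Z\times\P^1$$
and that $\om_{\BB_2}$ is trivial on $Z$. On this chart $\om_{\BB_3}^{-1}$ is the pull-back of $T_{\P^1}=\OO(2)$, so $\sigma$ is a family of binary quadratic forms $Q_z$. By Lemma \ref{generic-lem}(i), for $K$-points $z$ of a dense open subset of $Z$, the form $Q_z$ has exactly two zeros, both rational. So Lemma \ref{quad-lem} applies.

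\noindent
{\bf Step 2}. {\it Mildness is preserved by the elementary modification at $p_3$.}
This modification keeps $\ell_1,\ell_2$ and replaces $(V,\ell_3)$ by
$$V'=\ker(V\to V|_{p_3}/\ell_3),\qquad \ell'_3=\ker(V'|_{p_3}\to V|_{p_3}).$$
It is defined in families, it commutes with twists, and its square is the twist by $\OO(-p_3)$. So it is an involution of $\BB_3$ (cf.\ \cite[Sec.\ 2.3]{EFK2}), and therefore it preserves $\sigma$.

\noindent
{\bf Step 3}. Consider any point $(V_n,\ell_1,\ell_2,\ell_3)$. If $n>0$, move $\ell_3$ to the fiber of the summand $\OO$ and apply the modification. This replaces $V_n$ by $V_{n-1}$. After reaching $V_0$, move $\ell_2$ and then $\ell_3$ to make the three lines distinct. We arrive at $e_0$, which is mild since $\sigma(e_0)\neq 0$. All these operations are reversible, so the original point is mild.
\end{proof}

\subsection{Proof of the $L^2$-property}\label{proof-sec}

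Let $f:\BB_N\to\BB_3$ be the map forgetting $\ell_4,\ldots,\ell_N$. Set $F_j=f^{-1}(e_j)\simeq(\P^1)^{N-3}$. The variety $F=F_0\sqcup F_1$ is a dense open substack of $\BB_N$.

\begin{proof}[Proof of Theorem A]
The complement of $F$ in $\BB_N^{vs}(K)$ has measure zero, and $|\pi_*\varphi|\le\pi_*|\varphi|$. So it suffices to show that
\begin{equation}\label{main-eq}
\int_{F(K)}(\pi_*\varphi)^2<\infty
\end{equation}
for every chart $\pi:X\to\BB_N$ and every $\varphi\ge 0$ in $\SS_{1/2}(X)$. Cutting the support of $\varphi$ into small compact open pieces and applying Lemma \ref{chart-lem}, we see that it is enough to do this for one chart through each $\xi\in\BB_N(K)$.

Take a chart $\rho:Y\to\BB_3$ through $f(\xi)$, such that $\om_Y$ and $\rho^*\om_{\BB_3}^{-1}$ have generators $dy$ and $\tau$. Write $\sigma=h\tau$. Then $X=Y\times_{\BB_3}\BB_N$ is a chart through $\xi$. Omitting pull-backs to $X$, we have
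$$\om_{\BB_N}=\om_{X/Y}\ot\om_{\BB_3},\qquad \om_\pi=\om_\rho=\om_Y\ot\om_{\BB_3}^{-1}.$$
Hence we can write
$$\varphi=\psi\cdot|\tau|^{1/2}\cdot|dy|,\qquad \psi\in\SS(X(K),|\om_{X/Y}|^{1/2}).$$
The restriction $\psi_y$ of $\psi$ to the fiber over $y\in Y(K)$ is a half-density. Its norm $\|\psi_y\|_{L^2}$ is a bounded function of $y$ with compact support.

Over the open subset $Y_j=\rho^{-1}(e_j)$, the variety $X$ is $Y_j\times F_j$, and $\pi$ is the second projection. Moreover, on $Y_j$ the map $T_\rho\to T_Y$ is the identity, so that $\sigma=1$ and $\tau=1/h$. Therefore
$$\pi_*\varphi|_{F_j}=\int_{Y_j(K)}\psi_y\,|h(y)|^{-1/2}|dy|.$$
By Minkowski's integral inequality,
$$\|\pi_*\varphi\|_{L^2(F_j(K))}\le\int_{Y_j(K)}\|\psi_y\|_{L^2}\,|h(y)|^{-1/2}|dy|.$$
The right-hand side is finite, since $|h|^{-1/2}$ is locally integrable on $Y(K)$ by Theorem B.
\end{proof}

\begin{remark}
By Tonelli's theorem, the integral \eqref{main-eq} equals the integral of $\varphi\boxtimes\varphi$ over $(X\times_{\BB_N}X)(K)$. Thus $\BB_N$ is also an $L^2$-stack in the sense of \cite[Sec.\ 2.3]{KP}.
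\end{remark}

\appendix

\section{Smoothness over the very stable locus}\label{smooth-sec}

Nothing in this appendix is used above. We follow the strategy of \cite{BKP} and \cite[Appendix A]{KP}, from which Lemma \ref{split-lem} and the idea of its proof are taken. The convergence proved in Sec.\ \ref{proof-sec} lets us shorten the rest of the argument.

A morphism of quasiparabolic bundles is {\it parabolic} if it maps each parabolic line into the corresponding one. A bundle $E$ is {\it very stable} if it has no nonzero nilpotent parabolic morphism $E\to E\ot\om_{\P^1}(p_1+\ldots+p_N)$. For a set of indices $I$ we write $D_I=\sum_{i\in I}p_i$.

\begin{lemma}\label{split-lem}
Let $\alpha:E\to V$ be a nonzero parabolic morphism between rank $2$ bundles of the same degree, where $E$ is very stable. If $\alpha$ is not an isomorphism, then there are a decomposition $V=L\oplus M$ and a partition $\{1,\ldots,N\}=I\sqcup J$, such that $\ell_i=L|_{p_i}$ for $i\in I$, $\ell_j=M|_{p_j}$ for $j\in J$, and $H^1(LM^{-1}(-D_J))=0$.
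\end{lemma}

\begin{proof}
Since the degrees are equal, $\det\alpha=0$. Let $L\sub V$ be the saturation of the image of $\alpha$, let $M=V/L$, and let $J=\{j\mid \ell_j\neq L|_{p_j}\}$. Note that $\alpha$ kills the parabolic line of $E$ at $p_j$ for $j\in J$. As $\det E\simeq L\ot M$, contraction with $\alpha:E\to L$ gives a nonzero map $\alpha':M\to E$ with $\alpha\alpha'=0$.

If $H^1(LM^{-1}(-D_J))\neq 0$, Serre duality gives a nonzero map $\beta:L\to M\ot\om_{\P^1}(D_J)$. Then $\alpha'\beta\alpha$ is nonzero, nilpotent and parabolic, contrary to the assumption on $E$. So this group vanishes. The local splittings $M\to V$ that send $M|_{p_j}$ to $\ell_j$ for $j\in J$ form a torsor under $LM^{-1}(-D_J)$, so a global one exists.
\end{proof}

\begin{prop}
Let $N\ge 3$ and $\kappa=1/2+is$. For every chart $\pi:X\to\BB_N$ and every $\varphi\in\SS_\kappa(X)$, the section $\pi_*\varphi$ agrees almost everywhere on $\BB_N^{vs}(K)$ with a locally constant section.
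\end{prop}

\begin{proof}
By \eqref{main-eq}, all push-forwards below converge absolutely almost everywhere. Fix $E\in\BB_N^{vs}(K)$. Call $\varphi$ {\it regular} if the assertion holds near $E$. Call $V\in\BB_N(K)$ {\it regular} if, on some chart $(X,x)$ through $V$, all sections supported close enough to $x$ are regular. By Lemma \ref{chart-lem}, a section on any chart is regular if its support maps to regular points. We show that every $V$ is regular, by induction on $\dim\End_{par}(V)$. We can assume that $V$ lies in the connected component of $E$, and so that $\deg V=\deg E$.

If $\Hom_{par}(E,V)=0$, choose charts through $E$ and $V$ given by families of vector bundles. By semicontinuity, no bundle near $V$ is isomorphic to a bundle near $E$, so the push-forwards in question vanish near $E$. If $V\simeq E$, use the chart $\BB_N^{vs}$.

In the remaining case $V=L\oplus M$ is as in Lemma \ref{split-lem}. Then the space of first order deformations of $V$ is
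$$H^1\bigl(\OO\oplus LM^{-1}(-D_J)\oplus ML^{-1}(-D_I)\bigr)=H^1(ML^{-1}(-D_I))=:W,$$
and $\dim W=(N-3)+(\dim\End_{par}(V)-1)>0$. The space $W$ parametrizes parabolic extensions $0\to M\to V(w)\to L\to 0$. The resulting map $\pi:W\to\BB_N$ is smooth at $0$ and factors through $[W/\G_m]$, so it is a chart. For $w\neq 0$ the identity of $L$ does not lift to $V(w)$. By left exactness of $\Hom_{par}$ we get
$$\dim\End_{par}(V(w))\le\dim\Hom_{par}(L\oplus M,V(w))<\dim\End_{par}(V).$$
By induction, all sections supported in $W\setminus\{0\}$ are regular. They form a subspace of codimension $1$ in $\SS_\kappa(W)$, so it remains to find one regular section that is nonzero at $0$.

The line bundles $\pi^*\om_{\BB_N}$ and $\om_\pi$ on the affine space $W$ have generators, unique up to constants. They give a nowhere vanishing section $\nu$ of $|\pi^*\om_{\BB_N}|^\kappa\ot|\om_\pi|$ which is an eigenvector for dilations. Let $\La\sub W$ be a lattice, and let $t\in O$ be a uniformizer. Dilation by $t$ preserves push-forwards, and takes $\one_\La\nu$ to $c^{-1}\one_{t\La}\nu$ for some $c\in\C^*$. Hence, almost everywhere,
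$$(1-c)\,\pi_*(\one_\La\nu)=\pi_*(\one_{\La\setminus t\La}\nu),\qquad
(1-|c|)\,\pi_*(\one_\La|\nu|)=\pi_*(\one_{\La\setminus t\La}|\nu|).$$
The last push-forward is positive on a nonempty open subset of $F(K)$, since $\pi^{-1}(F)$ is dense in $W$. So $|c|<1$, and the first equality shows that $\one_\La\nu$ is regular.
\end{proof}

\end{document}
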